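\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\p}{\partial}
\newcommand{\tD}{\tilde D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Optimal regularity in parabolic free boundary problems]{A short proof of optimal regularity\\ for fully nonlinear parabolic free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be uniformly elliptic and either convex or concave. Figalli and Shahgholian proved that strong solutions of
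$$
\left\{
\begin{array}{ll}
F(D^2u)-\p_tu=1 & \text{a.e. in }Q_1\cap\Omega,\\
|D^2u|+|\p_tu|\le K & \text{a.e. in }Q_1\setminus\Omega
\end{array}
\right.
$$
are locally $C^{1,1}_x\cap C^{0,1}_t$. We give a short proof of this theorem, based on the maximum principle, the Evans--Krylov theorem, and one explicit barrier. It uses no BMO or $W^{2,p}$ estimate, and no information on the measure of $Q_1\setminus\Omega$.

An independent appendix shows that the Sobolev exponent in the notion of strong solution cannot be taken below $n+1$.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Setting of the problem}
For $X=(x,t)\in\R^n\times\R$ we write $Q_r(X):=B_r(x)\times(t-r^2,t)$ and $Q_r:=Q_r(0)$. The parabolic boundary is denoted by $\p_p$, and $W^{2,1}_p$ stands for $W^{2,p}_x\cap W^{1,p}_t$. We set
$$
\HH(u):=F(D^2u)-\p_tu,\qquad \tD^2u:=(D^2u,\p_tu),\qquad |\tD^2u|:=|D^2u|+|\p_tu|,
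$$
where the norm of a symmetric matrix is the sum of the absolute values of its eigenvalues. Another choice of norm would only change dimensional constants.

Given $K>0$, we are concerned with functions $u$ such that
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{ll}
\HH(u)=1 & \text{a.e. in }Q_1\cap\Omega,\\
|\tD^2u|\le K & \text{a.e. in }Q_1\setminus\Omega
\end{array}
\right.
\end{equation}
for some set $\Omega\subset\R^{n+1}$, about which nothing is assumed. The model cases are $\HH(u)=\chi_{\{u\ne0\}}$ and $\HH(u)=\chi_{\{\nabla u\neq0\}}$. The hypotheses on $F$ are those of \cite{FS2}:
\begin{enumerate}
\item[(H0)] $F(0)=0$.
\item[(H1)] For all symmetric matrices $M_1,M_2$,
$$
\PP^-(M_1-M_2)\le F(M_1)-F(M_2)\le\PP^+(M_1-M_2),
$$
where $\PP^-(M)$ and $\PP^+(M)$ are the infimum and the supremum of ${\rm trace}(NM)$ over $\lambda_0\Id\le N\le\lambda_1\Id$, and $0<\lambda_0\le\lambda_1$.
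\item[(H2)] $F$ is convex or concave.
\end{enumerate}
Enlarging the interval $[\lambda_0,\lambda_1]$, we may suppose that $\lambda_0\le1\le\lambda_1$. A constant is \emph{universal} if it depends only on $n,\lambda_0,\lambda_1$.

For the Laplace and heat operators, optimal regularity in obstacle problems with no sign condition was first obtained through monotonicity formulas \cite{CKS,CPS}. Andersson, Lindgren and Shahgholian \cite{ALS1,ALS2} replaced these by a dichotomy: either the quadratic polynomials approximating $u$ stay bounded, or the density of the coincidence set decays geometrically. Figalli and Shahgholian extended this dichotomy to fully nonlinear elliptic \cite{FS1} and parabolic \cite{FS2} equations. Their proof has three stages:
\begin{enumerate}
\item[(i)] a BMO-type estimate for $\tD^2u$, in the spirit of \cite{CH};
\item[(ii)] decay of the density of $Q_1\setminus\Omega$, deduced from $W^{2,p}$ estimates;
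\item[(iii)] the pointwise $C^{2,\alpha}$ theory of \cite{Ca,W2} for equations with a decaying right hand side.
\end{enumerate}
The later proofs known to us, which deal with variable coefficients \cite{IM}, the sub-Laplacian \cite{MM} and fixed boundaries \cite{AMP}, follow the same scheme.

\subsection{Main result}
We prove the main theorem of \cite{FS2} without any of these three stages.

\begin{theorem}[Interior $C^{1,1}_x\cap C^{0,1}_t$ regularity]\label{thm:main}
Let $F$ satisfy {\rm(H0)--(H2)}, and let $u\in W^{2,1}_{n+1,\loc}(Q_1)$ be a bounded solution of \eqref{eq:problem}. Then, for a universal constant $C$,
$$
|\tD^2u|\le C\bigl(\|u\|_{L^\infty(Q_1)}+K+1\bigr)\qquad\text{a.e. in }B_{1/2}\times(-1/2,0)\supset Q_{1/2}.
$$
\end{theorem}

The dependence on $K$, left implicit in \cite{FS2}, is unavoidable, as one sees by taking $\Omega=\emptyset$.

\begin{remark}[The class of solutions]\label{rem:class}
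In \cite[Theorem 1.1]{FS2} the Sobolev exponent is written as $n$. That statement is preceded by the assertion that the solutions considered are viscosity solutions, and hence lie in $W^{2,1}_{p,\loc}$ for every $p<\infty$. The proof in \cite{FS2} starts from this property, and Theorem~\ref{thm:main} covers every solution that has it. In particular, it covers every solution for which $\tD^2u$ is locally bounded.

If $u$ is only assumed to lie in $W^{2,1}_n$ and to satisfy \eqref{eq:problem} almost everywhere, then both the preliminary assertion and the conclusion can fail. Proposition~\ref{prop:example} gives a counterexample for every $n\geq1$ and every exponent $p<n+1$. So $n+1$ is the smallest exponent for which the theorem holds under (H0)--(H2).
\end{remark}

The idea of the proof is the following. Let $v$ solve the equation in a whole cylinder, with the boundary values of $u$. Where the two graphs touch, $\tD^2u$ and $\tD^2v$ are ordered, so ellipticity bounds their difference by $|\HH(u)-\HH(v)|$. Hence the set $Q_1\setminus\Omega$ plays no role in the comparison of $u$ with $v$ wherever $|\tD^2v|$ is large. If $u$ is $E$-close to a large polynomial, then $|\tD^2v|$ is large outside a boundary layer of width $\sqrt{\eta E}$, with $\eta$ small. A barrier shows that this layer contributes only $C\eta E$ to $|u-v|$. The error $E$ therefore halves at the next scale, and this gain pays for the change in the polynomial.

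Approximating by polynomials from one scale to the next is Caffarelli's method \cite{Ca}, and the principle that a large polynomial improves the problem comes from \cite{ALS1,FS1}. Acharya and Verma \cite{AV}, following Imbert and Silvestre \cite{IS}, recently viewed the elliptic problem as an equation that holds only where the Hessian is large. They obtained H\"older estimates for $u$ by splitting a contact set according to the size of $D^2u$. The new points here are the boundary layer estimate of Lemma~\ref{lem:layer} and its use in Proposition~\ref{prop:decay}.

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}. The appendix contains the counterexample, which is not used in that proof.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}
A \emph{polynomial} will always be a function $P(x,t)=q(x)+ct$ with $\deg q\le2$, so that $\tD^2P$ and $\HH(P)$ are constant. We use two classical results, both of which are also used in \cite{FS2}.

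\medskip
\noindent\textbf{(A) Maximum principle} (\cite{K1,T}; see \cite[Theorem 7.1]{L}).
\emph{Let $z\in C(\overline{Q_1})\cap W^{2,1}_{n+1,\loc}(Q_1)$ with $z\le0$ on $\p_pQ_1$. Then}
$$
\sup_{Q_1}z\le C(n)\,\|\p_tz-\Delta z\|_{L^{n+1}(\{D^2z\le0,\ \p_tz\ge0\})}.
$$
\emph{In particular, if $z>0$ somewhere, then the set $\{D^2z\le0,\ \p_tz\ge0,\ \tD^2z\ne0\}$ has positive measure.}

\medskip
\noindent\textbf{(B) Evans--Krylov theorem} (\cite{K2,W2}; see \cite{CKLS} for existence).
\emph{There are universal constants $C_0\ge1$ and $\alpha\in(0,1)$ with the following property. Let $F$ satisfy {\rm(H0)--(H2)}, and let $g\in C(\p_pQ_1)$ with $|g|\le E$. Then there is $w\in C(\overline{Q_1})$, equal to $g$ on $\p_pQ_1$, which is a classical solution of $\HH(w)=0$ in $B_1\times(-1,0]$. If $T$ is its Taylor polynomial at the origin, then}
\begin{align}
|\tD^2w(Y)|&\le C_0E/s^2 &&\text{\emph{whenever} }Q_s(Y)\subset Q_1,\label{eq:EK1}\\
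\sup_{Q_r}|w-T|&\le C_0E\,r^{2+\alpha} &&\text{\emph{for} }0<r\le1/2.\label{eq:EK2}
\end{align}

Replace $u$ by $(u+t)/(K+1)$ and $F$ by $F((K+1)\,\cdot\,)/(K+1)$. This preserves (H0)--(H2), and \eqref{eq:problem} gives
\begin{equation}\label{eq:normal}
\text{at almost every point,}\qquad \HH(u)=0\quad\text{or}\quad|\tD^2u|\le1.
\end{equation}
It then suffices to prove that
\begin{equation}\label{eq:goal}
|\tD^2u|\le C\bigl(\|u\|_{L^\infty(Q_1)}+1\bigr)\qquad\text{a.e. in }B_{1/2}\times(-1/2,0).
\end{equation}
Condition \eqref{eq:normal} is invariant under the scaling $u\mapsto r^{-2}u(x+r\,\cdot\,,t+r^2\,\cdot\,)$. Note also that $u$ is continuous, by the Sobolev embedding.

\subsection{Comparison and decay}
Set $\kappa:=\lambda_1/\lambda_0$. For $0<s\le1$ let
$$
\CC_s:=B_{1-s}\times(-1+s^2,0)
$$
be the cylinder $Q_1$ with a boundary layer of width $s$ removed. In particular $\CC_1=\emptyset$.

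\begin{lemma}\label{lem:layer}
Let $u\in C(\overline{Q_1})\cap W^{2,1}_{n+1}(Q_1)$ satisfy \eqref{eq:normal}. Let $v\in C(\overline{Q_1})$ be a classical solution of $\HH(v)=0$ in $Q_1$, with $v=u$ on $\p_pQ_1$. If $|\tD^2v|>\kappa+1$ in $\CC_s$, then
$$
|u-v|\le2\kappa s^2\qquad\text{in }Q_1.
$$
\end{lemma}

\begin{proof}
Consider the barrier
$$
\psi(x,t):=\kappa\Bigl(s^2-\bigl(|x|-1+s\bigr)_+^2+\min\{1+t,\,s^2\}\Bigr)\in W^{2,1}_\infty(Q_1).
$$
It is concave in $x$ and nondecreasing in $t$, and
\begin{equation}\label{eq:psi}
0\le\psi\le2\kappa s^2\quad\text{in }\overline{Q_1},\qquad\qquad|\tD^2\psi|\ge\kappa\quad\text{a.e. in }Q_1\setminus\CC_s.
\end{equation}
Let $h$ be either $u-v$ or $v-u$, and suppose that $z:=h-\psi$ is positive somewhere. By (A), there is a set $\Gamma$ of positive measure on which $D^2z\le0$, $\p_tz\ge0$ and $\tD^2z\ne0$. The derivatives of $\psi$ have the same signs as those of $z$. Hence, a.e. in $\Gamma$,
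$$
D^2h\le0,\qquad\p_th\ge0,\qquad|\tD^2h|=|\tD^2z|+|\tD^2\psi|>|\tD^2\psi|.
$$
The first two inequalities and (H1) give
$$
|\HH(u)|=|\HH(u)-\HH(v)|\ge\lambda_0|D^2h|+|\p_th|\ge\lambda_0|\tD^2h|>0.
$$
So \eqref{eq:normal} forces $|\tD^2u|\le1$, and then $|\HH(u)|\le\lambda_1$ by (H0) and (H1). Thus $|\tD^2h|\le\kappa$, and a.e. in $\Gamma$ we have both
$$
|\tD^2v|\le\kappa+1\qquad\text{and}\qquad|\tD^2\psi|<\kappa.
$$
The first inequality is impossible in $\CC_s$ by assumption. The second is impossible outside $\CC_s$ by \eqref{eq:psi}. This contradiction shows that $h\le\psi\le2\kappa s^2$.
\end{proof}

When $\overline{Q_r(X)}\subset Q_1$, define
$$
V_r(X):=\inf\Bigl\{\,|\tD^2P|+\frac{2C_0}{r^2}\sup_{Q_r(X)}|u-P|\ :\ P\text{ is a polynomial and }\HH(P)=0\Bigr\}.
$$
This quantity cannot grow from one scale to the next once it is large.

\begin{proposition}\label{prop:decay}
There are universal constants $\rho\in(0,1/2]$ and $M>0$ such that
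$$
V_{\rho r}(X)\le\max\{V_r(X),M\}.
$$
\end{proposition}

\begin{proof}
Fix $\rho\in(0,1/2]$ with $C_0\rho^\alpha\le1/4$, and set
$$
\eta:=\frac{\rho^2}{8\kappa},\qquad L:=\frac{C_0}{\eta}+\kappa+1,\qquad M:=\Bigl(1+\frac{2C_0}{\rho^2}\Bigr)L.
$$
By scaling we may assume that $X=0$, $r=1$ and $u\in C(\overline{Q_1})\cap W^{2,1}_{n+1}(Q_1)$. Let $P$ be a polynomial with $\HH(P)=0$, and let $E:=\sup_{Q_1}|u-P|$. We have to show that
$$
V_\rho(0)\le\max\bigl\{|\tD^2P|+2C_0E,\ M\bigr\}.
$$
If $E=0$, or if $E$ and $|\tD^2P|$ are both at most $L$, this follows by using $P$ itself in the definition of $V_\rho(0)$. So assume that $E>0$ and $\max\{E,|\tD^2P|\}>L$.

The operator $F(D^2P+\,\cdot\,)-F(D^2P)$ satisfies (H0)--(H2). Apply (B) to this operator with $g=u-P$, and let $w$ and $T$ be the resulting solution and Taylor polynomial. Then $v:=P+w$ solves $\HH(v)=0$ and equals $u$ on $\p_pQ_1$. Its Taylor polynomial $P':=P+T$ satisfies $\HH(P')=0$, and by \eqref{eq:EK1} and \eqref{eq:EK2}
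\begin{equation}\label{eq:Pprime}
|\tD^2P'|\le|\tD^2P|+C_0E,\qquad\sup_{Q_\rho}|v-P'|\le\tfrac14\rho^2E.
\end{equation}

We claim that Lemma~\ref{lem:layer} applies with $s^2:=\min\{1,\eta E\}$. If $s=1$, there is nothing to check. Otherwise $E<1/\eta<L$, so that $|\tD^2P|>L$. Since $Q_s(Y)\subset Q_1$ for $Y\in\CC_s$, \eqref{eq:EK1} gives
$$
|\tD^2v|\ge|\tD^2P|-\frac{C_0E}{s^2}>L-\frac{C_0}{\eta}=\kappa+1\qquad\text{in }\CC_s,
$$
as claimed. Therefore $|u-v|\le2\kappa\eta E=\frac14\rho^2E$ in $Q_1$. Together with \eqref{eq:Pprime}, this yields $\sup_{Q_\rho}|u-P'|\le\frac12\rho^2E$, and so
\[
V_\rho(0)\le|\tD^2P'|+C_0E\le|\tD^2P|+2C_0E.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $X=(x,t)\in B_{1/2}\times(-1/2,0)$ and $r_k:=\rho^k/2$. The choice $P=0$ gives $V_{1/2}(X)\le8C_0\|u\|_{L^\infty(Q_1)}$. By Proposition~\ref{prop:decay},
\begin{equation}\label{eq:allscales}
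V_{r_k}(X)\le\max\bigl\{8C_0\|u\|_{L^\infty(Q_1)},\,M\bigr\}\qquad\forall\,k\ge0.
\end{equation}
Fix $\varphi\in C_c^\infty(Q_1)$ with $\int\varphi=1$, and consider the averages
$$
A_r(X):=\int_{Q_1}(\tD^2u)(x+ry,t+r^2\tau)\,\varphi(y,\tau)\,dy\,d\tau.
$$
For any polynomial $P$, integration by parts gives $|A_r(X)-\tD^2P|\le Cr^{-2}\sup_{Q_r(X)}|u-P|$. Hence $|A_r(X)|\le CV_r(X)$. By Lebesgue's differentiation theorem, $A_{r_k}(X)\to\tD^2u(X)$ for a.e. $X$. Thus \eqref{eq:allscales} implies \eqref{eq:goal}, and the theorem is proved.\qed

\section{Appendix: The exponent $n+1$ is sharp}

Here we justify Remark~\ref{rem:class}. For linear equations with measurable coefficients in one space dimension, related failures of uniqueness and of the maximum principle were found by Krylov \cite{K3} and by Dong and Li \cite{DL}. We need an example for a convex operator with constant coefficients. We obtain it from an obstacle problem, with an obstacle modelled on Takagi's function.

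\begin{proposition}\label{prop:example}
Let $n\ge1$ and $1\le p<n+1$. Take $F=\PP^+$ with $\lambda_1=1$ and $\lambda_0$ sufficiently small. Then there is a H\"older continuous function in $W^{2,1}_p(Q_1)$ which solves \eqref{eq:problem} with $\Omega=Q_1$, and which does not belong to $W^{2,1}_\infty(Q_{1/2})$.
\end{proposition}

\begin{proof}
Sub- and supersolutions refer to the equation $\HH=0$ in the viscosity sense, and $\|X\|:=|x|+|t|^{1/2}$. Choose $\beta\in(0,1)$ close to $1$ and a large integer $b\ge4$ so that
\begin{equation}\label{eq:d}
d:=\beta+\frac{2\log9}{\log b}<2\qquad\text{and}\qquad(2-\beta)p<n+2-d.
\end{equation}

\emph{Step 1: the obstacle.} Let $\omega(t):=\operatorname{dist}(t,\mathbb Z)$. For $A\ge1$ define
$$
\Phi(x,t):=1-|t|-A|x|^\beta-\sum_{k\ge1}b^{-k\beta/2}e^{-b^k|x|^2}\omega(b^kt),\qquad\phi:=\Phi_+.
$$
For $x\neq0$, the Hessian of the series and its Lipschitz constant in $t$ are bounded by
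$$
C\sum_{k\ge1}b^{k(1-\beta/2)}(1+b^k|x|^2)e^{-b^k|x|^2}\le C|x|^{\beta-2}.
$$
On the other hand, if $\lambda_0\le(1-\beta)/(2n)$, then
$$
\PP^+\bigl(-D^2|x|^\beta\bigr)=\beta\bigl(1-\beta-(n-1)\lambda_0\bigr)|x|^{\beta-2}\ge\tfrac12\beta(1-\beta)|x|^{\beta-2}.
$$
So we can fix $A$, independent of $\lambda_0$, such that $\Phi$ is a subsolution in $\{0<|x|<1\}$. Since $\Phi\le0$ for $|x|\ge1$, the function $\phi$ is a subsolution in $\{x\ne0\}$.

Between two points at distance $r=\|X-Y\|$, the $k$-th term of the series changes by at most $Cb^{-k\beta/2}\min\{1,b^{k/2}r\}$. Summing in $k$, and using $0\le\phi\le1$ when $r\geq1$, we find $N$ independent of $\lambda_0$ such that
\begin{equation}\label{eq:holder}
|\phi(X)-\phi(Y)|\le N\|X-Y\|^\beta.
\end{equation}
We now fix $\lambda_0\le(1-\beta)/(2n)$ so small that $N(2n\lambda_0)^{\beta/2}\le b^{\beta/2-1}$.

\emph{Step 2: the solution.} Let $u$ be the infimum of all continuous supersolutions in $\R^{n+1}$ that lie above $\phi$. One of them is $\min\{1,(1+t)_+\}$, so
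\begin{equation}\label{eq:values}
0\le u\le1,\qquad u(\cdot,-1)=0,\qquad u(0,0)=1.
\end{equation}
If $w$ is one of these supersolutions, so is $w(\,\cdot+Y)+N\|Y\|^\beta$. Hence $u$ also satisfies \eqref{eq:holder}. By Perron's method \cite[Section 4]{CIL}, $u$ is a supersolution everywhere and a solution in $\{u>\phi\}$. At a contact point where $x\ne0$ or $\phi=0$, it inherits the subsolution property from $\phi$ or from the constant $0$. So the equation can fail only at points $(0,t)$ with $u(0,t)=\Phi(0,t)>0$.

\emph{Step 3: these points form a small set.} For $\sigma\in\R$, the function
$$
\zeta(x,t):=u(0,\sigma)-N\bigl(|x|^2+2n\lambda_0(t-\sigma)\bigr)^{\beta/2}
$$
satisfies $\p_t\zeta\le\lambda_0\Delta\zeta\le\PP^+(D^2\zeta)$ for $t>\sigma$. It lies below $u$ at time $\sigma$ and for large $|x|$. By comparison,
$$
u(0,t)-u(0,\sigma)\ge-b^{\beta/2-1}(t-\sigma)^{\beta/2}\qquad\forall\,t\ge\sigma.
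$$
Suppose that $u(0,t)=\Phi(0,t)>0$. Fix $k\ge1$ and take $\sigma:=b^{-k}\lfloor b^kt\rfloor$. Then $0\le t-\sigma<b^{-k}$ and $\omega(b^j\sigma)=0$ for all $j\ge k$. Therefore
\begin{align*}
-b^{\beta/2-1}b^{-k\beta/2}\le\Phi(0,t)-\Phi(0,\sigma)&\le-b^{-k\beta/2}\omega(b^kt)+b^{-k}\sum_{j=0}^{k-1}b^{j(1-\beta/2)}\\
&\le b^{-k\beta/2}\bigl(-\omega(b^kt)+2b^{\beta/2-1}\bigr).
\end{align*}
This shows that $t$ belongs to the compact set
$$
Z:=\bigl\{t\in[-1,1]:\ \omega(b^kt)\le3b^{\beta/2-1}\ \ \forall\,k\ge1\bigr\}.
$$
For $t\in Z$, let $m_k$ be an integer nearest to $b^kt$. Then $|m_{k+1}-bm_k|\le4b^{\beta/2}$, so each value of $m_k$ leaves at most $9b^{\beta/2}$ values for $m_{k+1}$. Thus, with $r=b^{-k/2}$, the set $Z$ is covered by $C(9b^{\beta/2})^k=Cr^{-d}$ intervals of length $r^2$. In particular $|Z|=0$. If $\delta(X)$ denotes the $\|\cdot\|$-distance from $X$ to $S:=\{0\}\times Z$, we also get
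\begin{equation}\label{eq:volume}
|\{\delta<r\}|\le Cr^{n+2-d}\qquad\forall\,r\in(0,1).
\end{equation}

\emph{Step 4: conclusion.} By (B) and comparison, $u$ is a classical solution outside $S$. Applying \eqref{eq:EK1} to $u-u(X)$ in $Q_{\delta(X)/4}(X)$, and using \eqref{eq:holder} for $u$, we obtain $|\tD^2u|\le C\delta^{\beta-2}$. By interpolation, $|\nabla u|\le C\delta^{\beta-1}$. These functions lie in $L^p_\loc$ by \eqref{eq:d} and \eqref{eq:volume}. The pointwise derivatives of $u$ are also its weak derivatives, because $u(\cdot,t)\in C^2$ for $t\notin Z$ and $u(x,\cdot)\in C^1$ for $x\ne0$. Hence $u\in W^{2,1}_{p,\loc}(\R^{n+1})$ and $\HH(u)=0$ a.e.

Suppose that $\tD^2u$ were bounded near $S$. Then $u\in W^{2,1}_{n+1,\loc}(\R^{n+1})$. For $\varepsilon>0$, the function $z:=u-\varepsilon\bigl(|x|^2+(2n+1)(1+t)\bigr)$ is nonpositive on the parabolic boundary of $B_R\times(-1,0)$ when $R$ is large. Wherever $D^2z\le0$ and $\p_tz\ge0$ we have $\HH(u)\le-\varepsilon$, so this happens only on a null set. By (A), after rescaling $x$, we get $z\le0$. Thus $u(0,0)\le(2n+1)\varepsilon$, which contradicts \eqref{eq:values} for small $\varepsilon$.

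So $\tD^2u$ is unbounded in every neighborhood of $S$, and the function $u(4x,16t+2)-t$ has all the required properties.
\end{proof}

\end{document}
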